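# Boxes control edge-isoperimetry in product graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the edge-isoperimetric inequality of Diskin and Samotij for arbitrary Cartesian products of graphs. In dual form, their bound involves the function $\log z$. We replace it by $\max\{z-1,\,2(z-1)\}$ and show that no larger function works. For connected factors the improvement is strict at every size at which the old bound is not already exact, and the gain can be an unbounded factor. The new bound determines the isoperimetric profile of every product graph up to absolute constants in value and volume. It also gives the Bollobás–Leader inequalities without loss and extends them to unequal side lengths. The proof yields dimension-free stability, and the optimal dependence on the dimension in two stability theorems of Ellis, Friedgut, Kindler and Yehudayoff.

## 1. Introduction

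For a nonempty finite set $S$ of vertices of a graph, write $\phi(S)=e(S,S^c)/|S|$. Let $i_k(G)$ be the minimum of $\phi$ over the $k$-element vertex sets of $G$. Logarithms are natural.

Throughout, $\mathbf G=G_1\square\cdots\square G_n$, where $G_j$ has vertex set $V_j$ of size $m_j$, and $N=m_1\cdots m_n$. A *box* is a nonempty set $B=B_1\times\dots\times B_n$. It satisfies $\phi(B)=\sum_j\phi(B_j)$.

### Known results

Let $\psi_j$ be the largest convex function on $[0,\log m_j]$ with $\psi_j(\log k)\le i_k(G_j)$ for all $k$. Diskin and Samotij [DS], building on an entropy argument from [BLM], proved that
$$
i_a(\mathbf G)\ \ge\ D(a):=\min\Big\{\sum_j\psi_j(h_j):\ 0\le h_j\le\log m_j,\ \sum_jh_j=\log a\Big\}.\tag{1}
$$
To my knowledge this is the best previous size-dependent bound for arbitrary product graphs. See [Sa] for a recent survey of the method. The other relevant results are as follows.

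- Let $h(G)=\min_{k\le |V(G)|/2}i_k(G)$. Chung and Tetali [CT] (see also Tillich [Ti]) proved $h(\mathbf G)\ge\frac12\min_jh(G_j)$. This does not follow from (1).
- Coulhon, Grigor'yan and Levin [CGL] found the isoperimetric profile of a product of *two* non-compact manifolds up to constants. Such constants accumulate under iteration. Dimension-free bounds as functions of the measure of a set are studied in [Bo, BH].
- Bollobás and Leader [BL] proved inequalities for grids and tori with equal sides, which (1) recovers only up to a constant factor. Oltchik and Schwartz [OS] proved a version for cuboids in tori with unequal sides, and conjectured it for all sets.
- Harper [Ha] and Lindsey [Li] solved the problem exactly for products of cliques.

### New results

For a real function $\sigma$ on the positive rationals and an integer $1\le a\le N$, define
$$
L_\sigma(a)=\sup_{\lambda\ge0}\ \min_{1\le k_j\le m_j}\Big\{\sum_{j=1}^n i_{k_j}(G_j)+\lambda\,\sigma\Big(\frac{k_1\cdots k_n}{a}\Big)\Big\},
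$$
where the $k_j$ are integers. Equivalently, the inner minimum is that of $\phi(B)+\lambda\sigma(|B|/a)$ over all boxes $B$. By convex duality, $D=L_{\log}$ (Lemma 7). Put
$$
\rho(z)=\max\{z-1,\ 2(z-1)\}.
$$

**Theorem 1.** *For every product graph $\mathbf G$ and every nonempty $A\subseteq V(\mathbf G)$,*
$$
e(A,A^c)\ \ge\ |A|\cdot L_\rho(|A|).
$$

To measure the strength of this bound, define for $v\ge1$ the isoperimetric profile and its restriction to boxes:
$$
\Lambda(v)=\min_{1\le|A|\le v}\phi(A),\qquad \beta(v)=\min\Big\{\sum_j i_{k_j}(G_j):\ k_1\cdots k_n\le v\Big\}.
$$

**Theorem 2.**

**(a) Strict improvement.** *Always $L_\rho(a)\ge D(a)$. If the factors are connected, the inequality is strict unless some box $B$ has $|B|=a$ and $\phi(B)=D(a)$.*

**(b) Tightness up to absolute constants.** *For every product graph, every $a$ and every $K>1$,*
$$
\frac{2K-2}{2K-1}\,\beta(Ka)\ \le\ L_\rho(a)\ \le\ \Lambda(a)\ \le\ \beta(a).
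$$
*In particular, $\frac23\Lambda(2a)\le L_\rho(a)\le\Lambda(a)$. In contrast, there are no constants $c>0$ and $K\ge1$ such that $D(a)\ge c\Lambda(Ka)$ always holds.*

**(c) Maximality of $\rho$.** *Suppose that $\sigma\ge\rho$, and that $i_a(\mathbf G)\ge L_\sigma(a)$ for all $a$ and all products $\mathbf G$ of two connected graphs. Then $\sigma=\rho$ on the positive rationals.*

In (b), the dilation of the volume cannot be removed, and the factor $\frac{2K-2}{2K-1}$ is optimal up to $O(K^{-2})$. See Example 9.

**Theorem 3.** *Let each $G_j$ be connected, with $m_j\ge2$ and edge-connectivity $c_j$. Put $w_j=c_j/m_j$, and order the factors so that $w_1\le\dots\le w_n$. If $1\le|A|\le N/2$, then*
$$
e(A,A^c)\ \ge\ |A|\min_{1\le r\le n}\ r\Big(w_1\cdots w_r\,\frac{N}{|A|}\Big)^{1/r}.\tag{2}
$$
*Moreover, $h(\mathbf G)\ge\frac58\min_jh(G_j)$.*

For powers of a path or a cycle, (2) is exactly the Bollobás–Leader inequality. For a product of cycles of lengths $m_1\ge\dots\ge m_n\ge3$, it reads
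$$
e(A,A^c)\ge\min_r\ 2r\,(m_{r+1}\cdots m_n)^{1/r}|A|^{1-1/r},
$$
which is the inequality conjectured in [OS]. The last assertion of Theorem 3 is the Chung–Tetali bound with a better constant.

In the next theorem, a *cube* is a product of integer intervals of equal length, and $\pi_j$ deletes the $j$th coordinate.

**Theorem 4 (stability).**

**(a)** *Let $\emptyset\ne A\subseteq V(\mathbf G)$, and let $\lambda>0$ attain the supremum defining $L_{\log}(|A|)$. If $\phi(A)\le D(|A|)+\lambda\varepsilon$, then some box $B$ satisfies $|A\triangle B|\le3\varepsilon|A|$.*

*Now let $n\ge2$ and let $A\subset\mathbb Z^n$ be finite and nonempty.*

**(b)** *If $e(A,A^c)\le(1+\varepsilon)\,2n|A|^{1-1/n}$, then some cube $C$ satisfies $|A\triangle C|\le5n\sqrt\varepsilon\,|A|$.*

**(c)** *If $|A|\ge(1-\varepsilon)\big(\prod_j|\pi_jA|\big)^{1/(n-1)}$ with $0\le\varepsilon<1$, then some box $B$ satisfies $|A\triangle B|\le3(n-1)\varepsilon|A|$.*

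*The coefficients $5n$ and $3(n-1)$ are optimal up to absolute constants.*

Ellis, Friedgut, Kindler and Yehudayoff [EFKY] proved (b) with coefficient $72n^{5/2}$ and (c) with coefficient $36n^3$. They conjectured that the right order in (b) is $\sqrt n$. It is in fact $n$, the order conjectured by Harutyunyan [Hr] in the continuous setting. For the hypercube, Ellis [El] proved a stronger form of (a).

## 2. A random box

Let $A$ be a nonempty finite subset of $V_1\times\dots\times V_n$. For $x\in A$, the *fibre* of $A$ through $x$ in direction $j$ is
$$
A_j(x)=\{v\in V_j:\ (x_1,\dots,x_{j-1},v,x_{j+1},\dots,x_n)\in A\}.
$$
Let $X$ be uniform on $A$. Counting boundary edges along each coordinate line, as in [DS], gives
$$
\phi(A)=\sum_j\mathbb E\,\phi(A_j(X)).\tag{3}
$$
Diskin and Samotij then apply Han's inequality $\sum_j\mathbb E\log|A_j(X)|\le\log|A|$. We replace it by a coupling of the fibres.

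**Theorem 5.** *There is a random box $B=B_1\times\dots\times B_n$, taking finitely many values, such that*

1. *each $B_j$ has the same distribution as $A_j(X)$;*
2. *$\mathbb E|A\setminus B|\ge2\,\mathbb E|B\setminus A|$.*

In particular $\mathbb E|B|\le|A|$, which implies the above form of Han's inequality by Jensen's inequality. For finite sets $A,B$, put
$$
\delta(A,B)=2|B\setminus A|-|A\setminus B|=|B|-|A|+|B\setminus A|.
$$
Property 2 says that $\mathbb E\,\delta(A,B)\le0$. The last expression shows that
$$
\delta(A,C)\le\delta(A,B)+\delta(B,C),\qquad \delta(A\times T,B\times T)=|T|\,\delta(A,B).\tag{4}
$$

**Lemma 6.** *Let $A\subseteq U\times W$ be finite. For $(u,w)\in A$, put*
$$
A^w=\{u':(u',w)\in A\},\qquad A_u=\{w':(u,w')\in A\},\qquad R_{uw}=A^w\times A_u.
$$
*Then $\sum_{(u,w)\in A}\delta(A,R_{uw})\le0$.*

*Proof.* Let $\mathcal T$ be the set of quadruples $(u,w,u',w')$ with
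$$
(u,w),\ (u',w),\ (u,w')\in A\quad\text{and}\quad(u',w')\notin A.
$$
Then $\sum_{(u,w)\in A}|R_{uw}\setminus A|=|\mathcal T|$.

The sum $\sum_{(u,w)\in A}|A\setminus R_{uw}|$ counts the quadruples with $(u,w),(u',w')\in A$ for which at least one of $(u,w')$ and $(u',w)$ is missing from $A$. Swapping $u$ and $u'$ is a bijection between $\mathcal T$ and the quadruples for which only $(u,w')$ is missing. Swapping $w$ and $w'$ is a bijection between $\mathcal T$ and those for which only $(u',w)$ is missing. So this sum is at least $2|\mathcal T|$. ∎

The second sum in this proof, divided by $|A|^2$, is the "hole-weight" of [EFKY].

*Proof of Theorem 5.* We use induction on $n$. For $n=1$, take $B=A$.

For $n\ge2$, let $U=V_1\times\dots\times V_{n-1}$ and $W=V_n$. Choose $(u,w)\in A$ uniformly. Given $(u,w)$, sample a box $B'\subseteq U$ from the distribution that the induction hypothesis provides for $A^w$. Put $B=B'\times A_u$.

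The side $B_n=A_u$ has the required distribution. Let $j<n$. Given $w$, the side $B_j$ is distributed as the $j$th fibre of $A^w$ through a uniform point $u''\in A^w$. This fibre is $A_j(u'',w)$, and $(u'',w)$ is uniform on $A$. This proves property 1.

By (4),
$$
\delta(A,B)\le\delta(A,R_{uw})+|A_u|\,\delta(A^w,B').
$$
The first term has nonpositive expectation by Lemma 6. The second has nonpositive conditional expectation given $(u,w)$, by induction. This proves property 2. ∎

*Proof of Theorem 1.* By (3) and property 1, the random box satisfies $\mathbb E\,\phi(B)=\phi(A)$. By property 2, for each $\lambda\ge0$ some box $B$ therefore satisfies
$$
\phi(A)\ \ge\ \phi(B)+\lambda\,\frac{\delta(A,B)}{|A|}.\tag{5}
$$
Since $|B\setminus A|\ge\max\{0,|B|-|A|\}$, we have $\delta(A,B)\ge|A|\,\rho(|B|/|A|)$. Hence $\phi(A)\ge L_\rho(|A|)$. ∎

Theorem 5 and inequality (5) also hold, with the same proofs, for finite sets in products of locally finite graphs.

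## 3. Proof of Theorem 2

**Lemma 7.** *$D(a)=L_{\log}(a)$, and the supremum defining $L_{\log}(a)$ is attained.*

*Proof.* For $\lambda\ge0$, the function $t\mapsto\min_k\{i_k(G_j)+\lambda\log k\}-\lambda t$ is affine and is at most $i_k(G_j)$ at each $t=\log k$. So it is at most $\psi_j$. Summing over $j$ gives $L_{\log}(a)\le D(a)$.

Conversely, let $\Psi(t)$ be the minimum in (1) with $\log a$ replaced by $t\in[0,\log N]$. This function is convex, piecewise linear and nonnegative, and it vanishes at $\log N$. So it has a supporting line at $\log a$ of some slope $-\lambda\le0$. Every box then satisfies
$$
\phi(B)\ge\Psi(\log|B|)\ge D(a)-\lambda\log(|B|/a).\qquad∎
$$

### Part (a)

Since $\rho\ge\log$, we have $L_\rho\ge D$. Suppose the factors are connected. If $a=N$, the full box has $\phi=0=D(N)$, so assume $a<N$.

For small $\lambda>0$, the quantity $\phi(B)+\lambda\log(|B|/a)$ is positive for every box. Thus $D(a)>0$. Since $\lambda=0$ gives the value $0$, the supremum in Lemma 7 is attained at some $\lambda>0$. For this $\lambda$ and every box,
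$$
\phi(B)+\lambda\rho(|B|/a)\ \ge\ \phi(B)+\lambda\log(|B|/a)\ \ge\ D(a).
$$
As $\rho(z)>\log z$ for $z\ne1$, equality throughout forces $|B|=a$ and $\phi(B)=D(a)$. There are finitely many boxes, so (a) follows. ∎

For a connected $m$-vertex graph $G$, boxes in $G^n$ have at most $\binom{n+m-1}{m-1}$ different sizes. The improvement is strict at all the other sizes in $\{1,\dots,m^n\}$.

### Part (b)

Clearly $\Lambda\le\beta$. Since $\rho$ is increasing, $L_\rho$ is nonincreasing, so Theorem 1 gives $L_\rho(a)\le\Lambda(a)$.

Take $\lambda=\beta(Ka)/(2K-1)$.

- If $|B|\le Ka$, then $\phi(B)+\lambda\rho(|B|/a)\ge\beta(Ka)-\lambda=(2K-2)\lambda$.
- If $|B|>Ka$, then $\phi(B)+\lambda\rho(|B|/a)\ge\lambda\rho(K)=(2K-2)\lambda$.

This proves the chain of inequalities. The following example proves the assertion about $D$.

**Example 8.** Let $\mathbf G=K_m^n$, so that $i_k(K_m)=m-k$, and let $0\le t<n$ be an integer. The function $\sum_j(m-k_j)+m^{-t}\prod_jk_j$ is affine in each $k_j\in[1,m]$. It is therefore minimised at a point with $s$ coordinates equal to $m$ and the others equal to $1$. There its value is
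$$
(m-1)(n-s)+m^{s-t}\ \ge\ (m-1)(n-t)+1,
$$
because $m^u\ge1+u(m-1)$ for every integer $u$. Taking $\lambda=a/m^t$ and using $\rho(z)\ge z-1$, we get
$$
L_\rho(a)\ge(m-1)(n-t)+1-a/m^t.
$$
This is attained by a box whenever $a=km^t$ with $1\le k\le m$. The case $t=n-1$ gives $\Lambda(a)\ge L_\rho(a)\ge m/2$ for all $a\le N/2$.

On the other hand, $\psi_j$ lies below its chord, so $D(a)\le(m-1)\log_m(N/a)$. Fix an integer $K\ge 1$, let $m\to\infty$ through multiples of $2K$, and take $a=N/(2K)$. Then $D(a)/\Lambda(Ka)\le2\log_m(2K)\to0$. ∎

**Example 9 (sharpness of (b)).** Let $G$ consist of cliques $S$ and $T$, of sizes $(1-p)M$ and $pM$, joined by one edge. The set $A=V(G)^n\setminus T^n$ has size $a=(1-p^n)M^n$, and
$$
\phi(A)=\frac{np^{n-1}}{M(1-p^n)}.
$$
Every box other than $V(G)^n$ has $\phi\ge1/M$. Taking $n=2$ and $p\to0$ gives $\Lambda(a)/\beta(a)\to0$. So the dilation of the volume is necessary.

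Next fix $K>1$, and choose rationals $p=p(n)$ such that $p^n$ tends to $K/(K+1)$ strictly from above. Then $Ka<|T|^n$, so every box of size at most $Ka$ has a side smaller than $T$. That side equals $S$ or splits a clique. For large $M$ it therefore has $\phi\ge1/|S|$. Hence
$$
\frac{\Lambda(a)}{\beta(Ka)}\le\frac{n(1-p)p^{n-1}}{1-p^n}\ \longrightarrow\ K\log\Big(1+\frac1K\Big)\qquad(n\to\infty).
$$
Both this limit and $\frac{2K-2}{2K-1}$ equal $1-\frac1{2K}+O(K^{-2})$.

### Part (c)

Suppose that $\sigma\ge\rho$ and $\sigma(z)>\rho(z)$ for some rational $z>0$. If $z=1$, one-vertex factors give a contradiction. So assume $z\neq1$.

**Step 1: an L-shaped set.** Take rationals $p_1,p_2\in(0,1)$, and put $q_j=1-p_j$ and $\alpha=1-p_1p_2$. Let $W_j=S_j\sqcup T_j$, with $|S_j|=q_jM$ and $|T_j|=p_jM$. Set
$$
A=(W_1\times W_2)\setminus(T_1\times T_2).
$$
The box $A_1(X)\times A_2(X)$ takes three values $B^i$, with probabilities $\tau_i$ and size ratios $z_i=|B^i|/|A|$ as follows.

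| $i$ | $B^i$ | $\tau_i$ | $z_i$ | $\rho(z_i)$ |
|---|---|---|---|---|
| 0 | $W_1\times W_2$ | $q_1q_2/\alpha$ | $1/\alpha$ | $2p_1p_2/\alpha$ |
| 1 | $S_1\times W_2$ | $q_1p_2/\alpha$ | $q_1/\alpha$ | $-p_1q_2/\alpha$ |
| 2 | $W_1\times S_2$ | $p_1q_2/\alpha$ | $q_2/\alpha$ | $-q_1p_2/\alpha$ |

Thus $\sum_i\tau_i\rho(z_i)=0$. The box $S_1\times S_2$ has size ratio $z_3=q_1q_2/\alpha$, and $\rho(z_3)=\rho(z_1)+\rho(z_2)$.

If $z>1$, choose $p_1p_2=1-1/z$, so that $z_0=z$. If $z<1$, choose $p_2=\frac12$ and $p_1=\frac{1-z}{1-z/2}$, so that $z_1=z$. Put $s_i=\rho(z_i)$ for $i=0,1,2$, and then increase $s_0$ (if $z>1$) or $s_1$ (if $z<1$) by a small positive rational. We obtain
$$
s_i\le\sigma(z_i),\qquad \sum_i\tau_is_i>0,\qquad s_1,s_2<0<s_0,\qquad s_1+s_2-s_0\le\rho(z_3).\tag{6}
$$

**Step 2: the graphs.** Let $\mu=\min\{p_1,p_2,q_1,q_2\}$. Choose positive integers $C,u,Q,M$, in this order, as follows.

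- Choose $C$ with $C/p_j\ge C+s_0+1$ for $j=1,2$, and put $y=2C+s_0$.
- Choose $u$ with $u\mu\ge y+1$.
- Choose $Q$ so that both numbers $t_j=Q(C+s_0-s_j)q_j$ are integers.
- Choose $M$ large, with both $p_jM$ integers.

Let $G_j$ consist of three disjoint cliques $S_j,T_j,U_j$, with $|U_j|=uM$, together with $t_j$ edges between $S_j$ and $T_j$, and $QC$ edges between $T_j$ and $U_j$. This graph is connected. With $\lambda=Q/M$, we have
$$
\phi(W_j)=\lambda C,\qquad\phi(S_j)=\lambda(C+s_0-s_j),\qquad\phi(T_j)\ge\lambda(C+s_0+1).
$$

**Step 3: every box satisfies $\phi(B)+\lambda\sigma(|B|/|A|)\ge\lambda y$.** Note that $\sigma>-1$. If a side of $B$ splits a clique, then $\phi(B)\ge\frac{\mu M-1}{(u+1)M}$, which exceeds $\lambda(y+1)$ for large $M$. So assume that both sides are unions of the three cliques.

- If a side contains $U_j$, then $|B|/|A|\ge u\mu\ge y+1$, so $\sigma(|B|/|A|)\ge y$.
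- Otherwise, if a side equals $T_j$, then $\phi(B)\ge\lambda(y+1)$.
- Four boxes remain. They satisfy $\phi(B^i)=\lambda(y-s_i)$ and $\phi(S_1\times S_2)=\lambda(y+s_0-s_1-s_2)$, so (6) gives the claim.

Hence $L_\sigma(|A|)\ge\lambda y$. But (3) and (6) give
$$
\phi(A)=\sum_i\tau_i\phi(B^i)=\lambda\Big(y-\sum_i\tau_is_i\Big)<\lambda y,
$$
a contradiction. ∎

## 4. A transfer principle and the proof of Theorem 3

**Corollary 10.** *Let $F:(0,1]\to\mathbb R$ be continuous, nonincreasing, and continuously differentiable outside a finite set. Suppose that, outside this set,*
$$
|F'(x')|\le2|F'(x)|\qquad\text{whenever }x<x'.\tag{7}
$$
*If $\phi(B)\ge F(|B|/N)$ for every box $B$, then $\phi(A)\ge F(|A|/N)$ for every nonempty set $A$.*

*Proof.* Let $\alpha=|A|/N$ and $\kappa=\inf_{x<\alpha}|F'(x)|$. Then $|F'|\ge\kappa$ to the left of $\alpha$, and $|F'|\le2\kappa$ to the right. Integrating gives $F(x)+\kappa\alpha\,\rho(x/\alpha)\ge F(\alpha)$ for all $x$. Apply Theorem 1 with $\lambda=\kappa\alpha$. ∎

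Condition (7) permits concave corners. The Bollobás–Leader profile has such corners, and at density $1/4$ its slope jumps by a factor of exactly $2$.

*Proof of (2).* Put $f_r(x)=r(w_1\cdots w_r/x)^{1/r}$. A side $B_j\ne V_j$ has $\phi(B_j)\ge w_jm_j/|B_j|$. By the AM–GM inequality, a box with exactly $r\ge1$ such sides has $\phi(B)\ge f_r(|B|/N)$.

For $1\le r<n$, the ratio $f_{r+1}/f_r$ increases from $0$ to $\infty$ on $(0,\infty)$. So $f_r$ and $f_{r+1}$ agree at a unique point $x_r$. Call their common value $y_r$. Dividing $(y_r/(r+1))^{r+1}=w_1\cdots w_{r+1}/x_r$ by $(y_r/r)^r=w_1\cdots w_r/x_r$ gives
$$
y_r=(r+1)(1+1/r)^r\,w_{r+1}.
$$
Thus $x_1=w_1/(4w_2)\le\frac14$. For $2\le r<n$ we get
$$
\frac{y_r}{y_{r-1}}\ge1+\frac1r,\qquad\frac{x_{r-1}}{x_r}=\Big(\frac{y_r}{y_{r-1}}\Big)^r\ge2.\tag{8}
$$
So the $x_r$ decrease. Setting $x_0=1$ and $x_n=0$, we have $\min_sf_s=f_r$ on $(x_r,x_{r-1}]$.

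Define $F=\min_sf_s$ on $(0,\frac12]$ and $F(x)=4w_1(1-x)$ on $[\frac12,1]$. The second piece is the tangent to $f_1$ at $\frac12$. Hence $F\le\min_sf_s$ and $F(1)=0$, so every box satisfies $\phi(B)\ge F(|B|/N)$.

It remains to check (7). On each interval between corners, $|F'|$ is nonincreasing. At the corner $x_r$ it jumps from $y_r/((r+1)x_r)$ to $P_r:=y_r/(rx_r)$, a factor of at most $2$. By (8), $P_r/P_{r-1}\ge2(r-1)/r\ge1$ for $r\ge2$.

Now let $x<x'$. If there is no corner between them, (7) is clear. Otherwise let $x_r$ be the first corner to the right of $x$. Then
$$
|F'(x')|\le\max_{s\le r}P_s=P_r\le2|F'(x)|.
$$
Corollary 10 gives (2). ∎

For products of paths and cycles, (2) is sharp whenever the corresponding box has integer sides. Indeed, suppose $r$ attains the minimum in (2), with value $y$, and that $k_j=rc_j/y$ is an integer for each $j\le r$. Then $k_j<m_j$. For $r=1$ this holds because $k_1/m_1=|A|/N$, and for $r\ge2$ because $y\ge y_{r-1}>rw_r$. Intervals of lengths $k_1,\dots,k_r$, multiplied by $V_{r+1}\times\dots\times V_n$, give a set of size $|A|$ attaining equality.

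*Proof of the bound on $h(\mathbf G)$.* Let $h=\min_jh(G_j)$. A side of density $x\le\frac12$ has $\phi\ge h$. A side of density $x>\frac12$ has $\phi\ge h(1-x)/x\ge h\log(1/x)$, by considering its complement. So a box of density $x$ has $\phi\ge h\min\{1,\log(1/x)\}$.

The tangent to $\log(1/x)$ at $x=\frac23$ is $1+\log\frac32-\frac32x$, and $\log\frac32>\frac38$. Hence Corollary 10 applies to
$$
F(x)=h\cdot\min\Big\{1-\frac34x,\ \frac{11}8-\frac32x\Big\},
$$
and $F\ge\frac58h$ on $(0,\frac12]$. ∎

## 5. Proof of Theorem 4

We use the identity
$$
2\delta(A,B)=3(|B|-|A|)+|A\triangle B|.\tag{9}
$$
Apply (5) with $2\lambda/3$ in place of $\lambda$, and use $\log z\le z-1$. For each $\lambda\ge0$ we obtain a box with
$$
\phi(A)\ \ge\ \phi(B)+\lambda\log\frac{|B|}{|A|}+\frac\lambda3\cdot\frac{|A\triangle B|}{|A|}.\tag{10}
$$

**Part (a).** By Lemma 7 and the choice of $\lambda$, the first two terms on the right of (10) sum to at least $D(|A|)$. Hence $|A\triangle B|\le3\varepsilon|A|$.

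**Part (b).** Let $\theta=n\sqrt\varepsilon$. If $\theta\ge\frac15$, take $C$ to be a single point of $A$. So assume $\theta<\frac15$.

Put $b=|A|^{1/n}$, and take $B$ from (10) with $\lambda=2/b$. Let $y_j=b/|B_j|$, and let $\nu_j$ be the number of maximal intervals of $B_j$. Then $\phi(B_j)=\lambda\nu_jy_j$, and (10) gives
$$
\sum_j(\nu_jy_j-1-\log y_j)+\frac{|A\triangle B|}{3|A|}\ \le\ n\varepsilon=\frac{\theta^2}n.\tag{11}
$$
All terms on the left are nonnegative. Hence $|A\triangle B|\le\frac32\theta^2|A|\le0.3\,\theta|A|$, and $|B|\le1.06|A|$. Since $2y-1-\log y\ge\log2>\theta^2/n$ for all $y>0$, every $\nu_j$ equals $1$. So the sides of $B$ are intervals.

The inequality $\log\sqrt y\le\sqrt y-1$ gives $y-1-\log y\ge(\sqrt y-1)^2$. By (11) and Cauchy–Schwarz, $\sum_j|\sqrt{y_j}-1|\le\theta$. In particular $\sqrt{y_j}\ge\frac45$, so
$$
\sum_j\big|\log(|B_j|/b)\big|=2\sum_j\big|\log\sqrt{y_j}\big|\le\tfrac52\theta.
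$$
Choose a median $\ell$ among the integers $|B_j|$. A median minimises the sum of absolute deviations, so also $\sum_j|\log(|B_j|/\ell)|\le\frac52\theta$.

Let $C$ be the cube of side $\ell$ with the same lowest corner as $B$. Write $|B|=e^u|B\cap C|$ and $|C|=e^v|B\cap C|$. Then $u,v\ge0$ and $u+v=\sum_j|\log(|B_j|/\ell)|\le\frac52\theta\le\frac12$. Therefore
$$
|B\triangle C|=(e^u+e^v-2)|B\cap C|\le(e^{u+v}-1)|B|\le1.3\cdot\tfrac52\theta\cdot1.06|A|\le3.5\,\theta|A|.
$$
The triangle inequality gives $|A\triangle C|\le5\theta|A|$.

For optimality, let $k=\lfloor n/2\rfloor$ and $A=[t+1]^k\times[t]^{n-k}$, where $[t]=\{1,\dots,t\}$. Fix $n$ and let $t\to\infty$. The hypothesis holds with $1+\varepsilon$ equal to the ratio of the arithmetic and geometric means of the reciprocal side lengths. Thus
$$
\varepsilon=(1+o(1))\frac{k(n-k)}{2n^2t^2}\le\frac{1+o(1)}{8t^2}.
$$
Every cube $C$ has at most $t^n$ or at least $(t+1)^n$ points. Hence
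$$
|A\triangle C|\ge(1-o(1))\frac kt|A|\ge(\sqrt8-o(1))\lfloor n/2\rfloor\sqrt\varepsilon\,|A|.
$$

**Part (c).** Let $B$ be the random box of Theorem 5. We have $\mathbb E[1/|B_j|]=|\pi_jA|/|A|$. Two applications of Jensen's inequality give
$$
\mathbb E|B|\ge\exp\Big(\sum_j\mathbb E\log|B_j|\Big)\ge\prod_j\frac{|A|}{|\pi_jA|}\ge(1-\varepsilon)^{n-1}|A|.
$$
By (9) and Theorem 5,
$$
\mathbb E|A\triangle B|\le3\big(|A|-\mathbb E|B|\big)\le3(n-1)\varepsilon|A|.
$$

For optimality, take $A=([t]^2\setminus\{(1,1)\})\times\{1\}^{n-2}$. The hypothesis holds with $(1-\varepsilon)^{n-1}=1-t^{-2}$, so $(n-1)\varepsilon|A|\to1$ as $t\to\infty$. Since $A$ is not a box, $|A\triangle B|\ge1$ for every box $B$. ∎
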